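\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\medbreak\par\noindent{\bf #1}}
\newcommand{\wlt}{\vartriangleleft}
\newcommand{\wle}{\trianglelefteq}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\ext}{\textup{\textsc{TreeExt}}}
\newcommand{\simrep}{\textup{\textsc{SimRep}(\textsf{CIRCLE})}}
\newcommand{\cNP}{\textup{\textsf{NP}}}
\newcommand{\cW}{\textup{\textsf{W[1]}}}
\newcommand{\computationproblem}[3]{%
\begin{center}\begin{tabular}{rp{11.5cm}}
{\sc Problem:}&#1\\ {\sc Input:}&#2\\ {\sc Question:}&#3
\end{tabular}\end{center}}

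\title{Extending Partial Representations in a Prescribed Tree\\ Is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a tree $T$, the $T$-graphs are the intersection graphs of subtrees of a subdivision of $T$.
They range from interval graphs, when $T$ is an edge, to all chordal graphs, when $T$ varies.
Recognizing them is \cNP-complete if $T$ is a part of the input and polynomial for each fixed $T$.
Whether it is fixed-parameter tractable in the size $t$ of $T$ has been an open problem.

We give an algorithm running in time $f(t)\cdot n^{\OO(1)}$. It also solves the more general problem
of partial representation extension, in which some subtrees are pre-drawn. The main tool is a
fixed-parameter algorithm for partitioning a partial order into chains with prescribed ends. For the
extension problem, we show that the parameter $t$ cannot be replaced by the number of leaves, unless
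$\textsf{FPT}=\cW$. Finally, we prove that the simultaneous representations problem is \cNP-complete
for two circle graphs, which answers a question left open in the first papers on partial
representation extension.
\end{abstract}

\section{Introduction}

A geometric picture of a graph often reveals structure that a list of edges hides. In an
\emph{intersection representation} $\calR$ of a graph $G$, each vertex $v$ receives a set $R_v$, and
two vertices are adjacent exactly when their sets meet. Subpaths of a path give the \emph{interval
graphs}, and subtrees of a tree give the \emph{chordal graphs}~\cite{gavril}.

The classes between these two are obtained by prescribing the shape of the host tree. Following
Bir\'o, Hujter and Tuza~\cite{bht}, a graph is a \emph{$T$-graph} if it has a representation by
subtrees of some subdivision of the tree $T$. Several problems which are hard on chordal graphs
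become tractable when $T$ is small~\cite{ctvz}, so one would like to find such representations
efficiently.

\heading{Partial Representation Extension.}
Klav\'ik, Kratochv\'il, Otachi, Saitoh and Vysko\v{c}il~\cite{kkosv} studied the task of completing
a representation of which a part is already given, and solved it for interval graphs in linear time.
The version for trees comes from~\cite{kkos}. A \emph{partial representation} $\calR'$ represents an
induced subgraph $G'$ of $G$ by subtrees of $T$; these subtrees and their vertices are
\emph{pre-drawn}. When an edge of $T$ is subdivided, the new node joins exactly those pre-drawn
subtrees which contain both ends of the edge.

\computationproblem
{Extension in a prescribed tree -- \ext}
{A graph $G$ with $n$ vertices, a tree $T$ with $t$ nodes, and a partial representation $\calR'$ of
$G$ in $T$.}
{Does $G$ have a representation in a subdivision of $T$ which agrees with $\calR'$ on the pre-drawn
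vertices?}

\noindent With nothing pre-drawn, this is the recognition of $T$-graphs. Our main result is the
following.

\begin{theorem}\label{thm:main}
The problem \ext\ can be solved in time $f(t)\cdot n^{\OO(1)}$ for a computable function $f$, and an
extending representation is found if one exists. In particular, the recognition of $T$-graphs is
fixed-parameter tractable in the size of $T$.
\end{theorem}

The difficulty is that many small parts of $G$ may be free to move from one branch of $T$ to another.
These parts are partially ordered by their neighborhoods, and each branch holds chains of this order.
Without further conditions, Dilworth's theorem would decide whether they fit. But the shape of $T$
also dictates which beginning of a chain belongs to which end, and this turns a matching problem into
a linkage problem.

We prove that every partition into $q$ chains can be rerouted, keeping both ends of every chain, so
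that it follows precomputed rules and changes its rule a number of times bounded in terms of $q$. The
places of these changes are then found by 2-SAT. As a by-product, covering a directed acyclic graph by
$q$ paths with prescribed pairs of terminals is fixed-parameter tractable
(Corollary~\ref{cor:dag}). In contrast, finding $q$ disjoint paths with prescribed terminals in such
a graph is \cW-hard~\cite{slivkins}.

For recognition, nodes of degree two can be suppressed, so the number of leaves of $T$ is an equally
good parameter. For extension it is not.

\begin{theorem}\label{thm:leaves}
The problem \ext\ is \cW-hard when parameterized by the number of leaves of $T$, even if $G$ is a
split graph and $T$ is a subdivided star.
\end{theorem}

Our last result concerns the closely related \emph{simultaneous representations}~\cite{jl}, where
several graphs must be represented identically on their common part. For circle graphs, the
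intersection graphs of chords of a circle, this is \cNP-complete when the number of graphs is
unbounded~\cite{cfk}. The case of two graphs was left open; see~\cite[\S4]{kkosv}.

\begin{theorem}\label{thm:circle}
The simultaneous representations problem is \cNP-complete for two circle graphs, even if their common
part has no edges and one of them is a disjoint union of three-vertex paths.
\end{theorem}

\heading{Previous Results.}
Recognizing $T$-graphs is \cNP-complete when $T$ is a part of the input~\cite{kkos}. Chaplick,
T\"opfer, Voborn\'ik and Zeman~\cite{ctvz} gave a polynomial-time algorithm for stars, and for general
trees an algorithm whose exponent grows with $t$. Chaplick, Golovach, Hartmann and Knop~\cite{cghk}
obtained fixed-parameter tractability for \emph{proper} $T$-graphs, where no subtree may contain
another. The question for all $T$-graphs is recorded as open in~\cite{acd}. If only the number of
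leaves of the host tree is restricted and its shape is not, the problem is polynomial by a theorem of
Habib and Stacho~\cite{hs}, which is our starting point. The order on the movable parts is adapted
from~\cite{ctvz}, where the chains are found by list coloring. The proof of Theorem~\ref{thm:leaves}
shows that this list coloring problem is itself \cW-hard.

Among other classes, extension is polynomial for circle graphs~\cite{cfk} and \cNP-complete for
circular-arc graphs~\cite{frsz}. Simultaneous interval representations can be found in linear time
for two graphs~\cite{br}, and for any number of graphs with one common part~\cite{rs}.

\heading{Structure.}
Chain partitions are treated in \S\ref{sec:chains}, without reference to graph representations. In
\S\ref{sec:ext}, we characterize the extendible instances and prove Theorem~\ref{thm:main}.
Theorem~\ref{thm:leaves} is proved in \S\ref{sec:leaves} and Theorem~\ref{thm:circle} in
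\S\ref{sec:sim}. We end with an open problem in \S\ref{sec:open}.

\section{Chain Partitions with Prescribed Ends}\label{sec:chains}

Let $\wlt$ be a strict partial order on $P=\{1,\dots,n\}$, numbered so that $x\wlt y$ implies $x<y$.
The words \emph{before}, \emph{after} and \emph{interval} refer to this numbering. A
\emph{$q$-partition} of a subset of $P$ is a map $c$ from it to $[q]=\{1,\dots,q\}$ such that every
$c^{-1}(i)$ is a chain, possibly empty. The \emph{width} of a subset is the size of its largest
antichain. By Dilworth's theorem~\cite{dilworth}, a $q$-partition exists if and only if the width is
at most $q$, and one can be found by bipartite matching.

\heading{Monotone Systems.}
Consider variables with finite linearly ordered domains. A constraint on two variables is
\emph{monotone} if each of them has a direction, up or down, in which it can be moved without
destroying the constraint. The directions may depend on the constraint. A \emph{monotone system} is a
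set of such constraints. Shrinking a domain preserves monotonicity, so arbitrary constraints on single
variables can be added. The following is standard; see~\cite{bhm}.

\begin{lemma}\label{lem:2sat}
Monotone systems can be solved in polynomial time.
\end{lemma}

\begin{proof}
Use a Boolean variable for each statement $x>a$, with the implications between consecutive
thresholds. If a pair $(a,b)$ violates a monotone constraint on $x$ and $y$, then so does a whole
quadrant with corner $(a,b)$. This quadrant is excluded by one clause, such as $(x>a)\vee(y>b)$. We
obtain an equivalent instance of 2-SAT.
\end{proof}

The aim of this section is to describe all possible ends of the chains by few monotone systems.

\begin{proposition}\label{prop:chains}
There is a computable function $f_0$ with the following property. Given $\wlt$ and $q\ge1$, one can
construct in time $f_0(q)\cdot n^{\OO(1)}$ at most $f_0(q)$ monotone systems. Each has designated
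variables $x_1,y_1,\dots,x_q,y_q$, not necessarily distinct, whose domains are chains ordered by
$\wlt$. For all $a_1,b_1,\dots,a_q,b_q\in P$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $P$ has a partition into $q$ non-empty chains, the $i$-th starting in $a_i$ and ending
in $b_i$.
\item[\rm(b)] One of the systems has a solution with $x_i=a_i$ and $y_i=b_i$ for all $i$.
\end{enumerate}
The partition can be computed from the solution.
\end{proposition}

\subsection{Rerouting a Partition}

\heading{Colors.}
We may assume that $P$ has width at most $q$. Fix a partition of $P$ into chains $C_1,\dots,C_q$, and
put $P_J=\bigcup_{j\in J}C_j$ for $J\subseteq[q]$. For every $J$ and every $p\in[q]$, cut $P$ greedily
from left to right into maximal intervals $I$ such that $I\cap P_J$ has width at most $p$. We call
them the \emph{$(J,p)$-intervals}. By their maximality,
\begin{equation}\label{eq:two}
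\text{an interval $I$ for which $I\cap P_J$ has width at most $p$ meets at most two $(J,p)$-intervals.}
\end{equation}
For each $(J,p)$-interval $I$, fix a $p$-partition of $I\cap P_J$. Together they form a map
$\chi_{J,p}\colon P_J\to[p]$.

The \emph{color} of $x\in C_j$ consists of the index $j$ and all the values $\chi_{J,p}(x)$ with
$j\in J$. The number of colors is bounded in terms of $q$, and each color class is a chain. A map is
\emph{uniform} on an interval if its value there depends only on the color.

\begin{lemma}\label{lem:reroute}
There is a computable function $g$ with the following property. For every $q$-partition $c$ of $P$
and every interval $I$, there is a $q$-partition $c'$ of $P$ such that $c'=c$ outside $I$,
$c'(I)\subseteq c(I)$, and $I$ splits into at most $g(q)$ intervals on each of which $c'$ is uniform.
\end{lemma}

The recursion below is in the spirit of Simon's factorization forests~\cite{simon}.

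\begin{proof}
Let $D(I)$ be the digraph on $[q]$ with an arc $j\to j'$ whenever $x\wle y$ for some $x\in I\cap C_j$
and $y\in I\cap C_{j'}$. Loops are included, so $D(I)$ has no arcs only if $I$ is empty. We use
induction on the number of arcs, which is at most $q^2$. Call a subinterval of $I$ \emph{small} if its
digraph has fewer arcs than $D(I)$.

It suffices to change $c$ inside $I$, using only values from $c(I)$, so that $I$ splits into uniform
and small intervals whose number is bounded in terms of $q$. The induction hypothesis is then applied
to the small intervals one at a time.

\smallskip\noindent\emph{Step 1: Separating the strong components.}
\emph{Pin} the first and the last element of every non-empty set $I\cap C_j\cap c^{-1}(i)$. The at
most $2q^2$ pinned elements keep their values and become one-element intervals. Let $I_0$ be a maximal
subinterval of $I$ without pinned elements. For a strong component $J$ of $D(I)$, let $W_J$ be the set
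of all $i$ such that $c^{-1}(i)\cap P_J$ has a pinned element before $I_0$ and a pinned element after
$I_0$. Then $W_J\subseteq c(I)$, and $c$ maps $I_0\cap P_J$ into $W_J$.

A chain in $I$ traces a walk in $D(I)$, so if it starts and ends in $P_J$, it stays in $P_J$. This has
two consequences. First, the sets $W_J$ are pairwise disjoint. Second, for every $q$-partition which
keeps the pinned values, every $i\in W_J$ and every interval $I'\subseteq I_0$,
\begin{equation}\label{eq:near}
\text{the last element of chain $i$ before $I'$ and its first element after $I'$ lie in $P_J$.}
\end{equation}

The set $I_0\cap P_J$ has width at most $|W_J|$. By~\eqref{eq:two}, at most $q$ cuts split $I_0$ into
intervals each of which lies within a single $(J,|W_J|)$-interval for every $J$ with
$W_J\ne\emptyset$. We treat these intervals one after another; let $I'$ be one of them. For
$x\in I'\cap P_J$, let $\rho(x)$ be the $\chi_{J,|W_J|}(x)$-th element of $W_J$. Then $\rho$ is a
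uniform $q$-partition of $I'$. Both $c$ and $\rho$ are \emph{respectful}, by which we mean that they
map $I'\cap P_J$ into $W_J$ for every $J$. We want to follow $\rho$ instead of $c$ on most of $I'$.

\smallskip\noindent\emph{Step 2: Rounds and phases.}
Cut $I'$ from left to right into minimal intervals whose digraph equals $D(I)$, called
\emph{rounds}, and a small remainder. Each round is a small interval followed by one element. Group
the rounds into \emph{phases} of $q$ consecutive rounds, and the phases into \emph{stages} of five
consecutive phases. Fewer than $5q$ rounds are left after the last stage. For every strong
component~$J$,
\begin{equation}\label{eq:mix}
\text{if $x\in P_J$ is before a phase and $y\in P_J$ is after it, then $x\wlt y$.}
\end{equation}
Indeed, take a path $j_0\to\dots\to j_r$ in $D(I)$ with $x\in C_{j_0}$, $y\in C_{j_r}$ and $r<q$. The
$s$-th round of the phase contains $u_s\in C_{j_{s-1}}$ and $v_s\in C_{j_s}$ with $u_s\wle v_s$. Hence
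$x\wlt u_1\wle v_1\wlt\dots\wlt u_r\wle v_r\wlt y$.

\smallskip\noindent\emph{Step 3: Switching within a phase.}
Let $F$ be a phase and let $\alpha,\beta$ be respectful $q$-partitions of $I'$. We claim that there
are a permutation $\pi$ of $[q]$ preserving each $W_J$, and a respectful $q$-partition of $I'$ which
equals $\alpha$ before $F$ and $\pi\beta$ after $F$. We call this partition a \emph{switch}.

We treat each $J$ separately. Add to the order on $F\cap P_J$ new elements $h_i$ and $e_i$ for
$i\in W_J$, with the following relations:
\begin{itemize}
\item $h_i\wlt x$ if $z\wlt x$ for all $z\in\alpha^{-1}(i)$ before $F$;
\item $x\wlt e_i$ if $x\wlt z$ for all $z\in\beta^{-1}(i)$ after $F$;
\item $h_i\wlt e_{i'}$ for all $i,i'\in W_J$.
\end{itemize}
This is a partial order. An antichain avoids all the $e_i$ or all the $h_i$. In the first case it is
covered by $|W_J|$ chains given by $\alpha$, and in the second case by $|W_J|$ chains given by
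$\beta$. By Dilworth's theorem, the whole order has a partition into $|W_J|$ chains. Each of them
contains exactly one $h_i$ and exactly one $e_{i'}$. Give its other elements the value $i$, and put
$\pi(i')=i$. The elements of $\alpha^{-1}(i)$ before $F$ are comparable to those of $\beta^{-1}(i')$
after $F$ by~\eqref{eq:mix}, so the claim follows.

\smallskip\noindent\emph{Step 4: Cancelling the permutations.}
In every stage, fix a \emph{backward} switch from $\rho$ to $\psi c$ in the second phase, and a
\emph{forward} switch from $c$ to $\varphi\rho$ in the fourth phase. The pair of permutations
$(\varphi,\psi)$ is the \emph{type} of the stage.

Suppose that we select $q!+1$ stages of one type $(\varphi,\psi)$. We use the forward switch in the
first of them, both switches in the middle ones, and the backward switch in the last. Each switch is
composed with the permutation accumulated so far. Outside the switching phases, the resulting map is
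successively
\[
c,\quad \varphi\rho,\quad \varphi\psi c,\quad \varphi\psi\varphi\rho,\quad\dots,\quad
(\varphi\psi)^{q!}c=c.
\]
Thus this \emph{detour} returns to $c$, and it is uniform between any two consecutive selected stages.

Now scan the stages from left to right. If the type of the current stage occurs at most $q!$ times
from this stage on, mark the stage and move to the next one. Otherwise select $q!+1$ stages of this
type, starting with the current one and ending with the last one of the type. Mark them, make the
detour, and continue after it. At most $q!+1$ stages of each type are marked, and there are at most
$(q!)^2$ types. The resulting map $c'$ is uniform between consecutive marked stages. The rest of $I'$
consists of boundedly many rounds and the remainder. So $I'$ splits into boundedly many uniform and
small intervals.

It remains to check that $c'$ is a $q$-partition. It is respectful, so two elements $x<y$ of $I'$ with
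$c'(x)=c'(y)$ lie in one set $P_J$. If a phase lies between them, then $x\wlt y$ by~\eqref{eq:mix}.
Otherwise $[x,y]$ meets at most one switching phase, since no two of these are consecutive. Then $c'$
agrees on $[x,y]$, up to a permutation, with $c$, with $\rho$ or with one switch, and again $x\wlt y$.

Finally, let $x\in I'$, and let $z$ be one of the two elements of chain $c'(x)$ named
in~\eqref{eq:near}. If $c'(x)=c(x)$, then $x$ and $z$ are comparable. Otherwise a phase lies between
them, because all changes occur after the first phase of the first stage and before the last phase of
the last stage. So they are comparable by~\eqref{eq:mix}.
\end{proof}

\subsection{Finding the Breakpoints}

\begin{proof}[Proof of Proposition~\ref{prop:chains}]
Take a partition as in (a). Make the elements $a_i$ and $b_i$ one-element intervals, and apply
Lemma~\ref{lem:reroute} to each maximal interval $I$ avoiding them. Since $c'(I)\subseteq c(I)$, the
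ends of the chains do not change. So we may assume that $P$ splits into
$m\le 2q+(2q+1)g(q)$ non-empty intervals, called \emph{pieces}, on which the partition is uniform.

A \emph{pattern} specifies $m$, and for each $s\in[m]$ a non-empty set $\Lambda_s$ of colors and a
rule $\kappa_s\colon\Lambda_s\to[q]$. Every $i\in[q]$ must be used by some rule. The first and the
last index $s$ whose rule uses $i$ are called \emph{terminal}, and they must satisfy
$|\Lambda_s|=1$. The number of patterns is bounded in terms of $q$.

For each pattern we form a system with variables $\ell_s,r_s\in P$, the ends of the $s$-th piece, and
with the following constraints.
\begin{enumerate}
\item[(1)] $\ell_1=1$, $r_m=n$, $\ell_{s+1}=r_s+1$, and $\ell_s=r_s$ for terminal $s$.
\item[(2)] Every color of $\Lambda_s$ occurs in $[\ell_s,r_s]$.
\item[(3)] No other color occurs in $[\ell_s,r_s]$, and $\kappa_s$ defines a $q$-partition of this
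interval.
\item[(4)] If $s<s'$ and $\kappa_s(\gamma)=\kappa_{s'}(\gamma')$, then $u\wlt v$ for all $u\le r_s$ of
color $\gamma$ and all $v\ge\ell_{s'}$ of color~$\gamma'$.
\end{enumerate}
An equality between two variables in (1) is a pair of monotone constraints. Constraint (2) survives
enlarging the interval, (3) survives shrinking it, and (4) survives decreasing $r_s$ and increasing
$\ell_{s'}$. So the system is monotone. Let $x_i$ and $y_i$ be the variables $\ell_s$ of the first and
the last piece using $i$. We restrict each of them to the color class given by $\Lambda_s$, which is a
chain.

In any solution, the rules define a $q$-partition by (3) and (4), and its $i$-th chain runs from $x_i$
to $y_i$. Conversely, the partition from the first paragraph satisfies (1)--(3) for its own pattern.
In (4), the last $u\le r_s$ of color $\gamma$ lies in piece $s$, and the first $v\ge\ell_{s'}$ of
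color $\gamma'$ lies in piece $s'$. They belong to the same chain, so $u\wlt v$. Since color classes
are chains, (4) follows.
\end{proof}

\begin{corollary}\label{cor:dag}
Given a directed acyclic graph and pairs of vertices $(s_1,t_1),\dots,(s_q,t_q)$, it is
fixed-parameter tractable in $q$ to decide whether all vertices can be covered by $q$ paths, not
necessarily disjoint, the $i$-th going from $s_i$ to $t_i$.
\end{corollary}

\begin{proof}
Add new vertices $a_i,b_i$ and arcs $a_i\to s_i$ and $t_i\to b_i$. The paths exist if and only if (a)
holds for the reachability order. We test (b) by Lemma~\ref{lem:2sat}.
\end{proof}

\section{Extending Representations in a Tree}\label{sec:ext}

We first restate \ext\ in terms of maximal cliques. Then we show that a solution, if there is one, can
be assembled from boundedly many fixed paths of cliques and boundedly many chains of movable ones. We
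assume that $G$ is non-empty and chordal.

\subsection{Clique Trees and Their Models}

A \emph{clique tree} of $G$ is a tree on the maximal cliques of $G$ in which, for each vertex, the
cliques containing it induce a subtree. The \emph{separator} of an edge $KK'$ is $K\cap K'$.

For a node $z$ of a subdivision of $T$, let $\Pre(z)$ be the set of pre-drawn vertices whose subtrees
contain $z$. We call these sets \emph{labels}. There are at most $2t-1$ of them, one for each node and
each edge of $T$. Let $\Theta$ be a tree in which every node $x$ has a label $\lambda(x)$. A
\emph{model} of $\Theta$ is a partition of the nodes of a subdivision of $T$ into connected sets $Z_x$,
for $x\in V(\Theta)$, such that
\begin{itemize}
\item contracting each $Z_x$ to $x$ gives $\Theta$, and
\item $\Pre(z)\subseteq\lambda(x)$ for all $z\in Z_x$, with equality for at least one $z\in Z_x$.
\end{itemize}
A tree with a model has at most $t$ leaves. We label each maximal clique $K$ by
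$\lambda(K)=K\cap V(G')$. In any representation, the subtrees of $K$ have a common node by the Helly
property, and no other subtree contains it. So if some $\lambda(K)$ is not a label, we answer ``no''.

\begin{lemma}\label{lem:model}
The partial representation is extendible if and only if some clique tree has a model.
\end{lemma}

\begin{proof}
Given a model, represent each vertex $v$ which is not pre-drawn by $\bigcup_{K\ni v}Z_K$. A node of
$Z_K$ then lies only in subtrees of vertices of $K$, and some node of $Z_K$ lies in all of them. So we
get a representation of $G$.

Given an extending representation, let the \emph{bag} of a node be the set of vertices whose subtrees
contain it. While some bag is contained in an adjacent one, contract the edge between them and keep
the larger bag. In the end no bag is contained in another. Every maximal clique is a bag, so the
result is a clique tree. The contracted sets form its model.
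\end{proof}

An edge of a labeled tree is \emph{neutral} if its ends have the same label. A tree is \emph{derived}
from $\Theta$ if it arises by repeatedly contracting neutral edges and subdividing them by nodes of the
same label.

\begin{lemma}\label{lem:derived}
If $\Theta$ has a model, then so does every tree derived from it.
\end{lemma}

\begin{proof}
Let $xy$ be neutral with label $\lambda$. To contract it, unite $Z_x$ and $Z_y$. To subdivide it,
consider the edge joining $Z_x$ to $Z_y$. It lies on a path between two nodes with $\Pre=\lambda$.
Pre-drawn subtrees are connected, so both its ends have $\Pre=\lambda$. Subdivide this edge, and let
the new node form a new set of the partition.
\end{proof}

Pre-drawn vertices with equal subtrees belong to the same labels, and $T$ has fewer than $2^t$
subtrees. In a clique tree with at most $t$ leaves, at most $t$ edges leave the subtree of cliques
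containing a given vertex. Therefore
\begin{equation}\label{eq:neutral}
\text{a clique tree with at most $t$ leaves has at most $t2^t$ edges which are not neutral.}
\end{equation}

\subsection{Hubs and Blocks}

Habib and Stacho~\cite{hs} compute in polynomial time a representation of a chordal graph in a tree
with the minimum number of leaves. (A disconnected graph can be given a temporary universal vertex.)
If this number exceeds $t$, we answer ``no''. Otherwise, contracting as in Lemma~\ref{lem:model}, we
get a clique tree $\Gamma_0$ with at most $t$ leaves. It need not have a model, and serves only as a
reference.

\heading{Segments.}
The \emph{anchors} are the nodes of $\Gamma_0$ of degree other than two, together with the ends of its
non-neutral edges. By~\eqref{eq:neutral}, there are $2^{\OO(t)}$ anchors. An edge of $\Gamma_0$ is
\emph{loose} if its separator is contained in some anchor. Deleting the loose edges splits $\Gamma_0$
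into \emph{segments}.

Each anchor is a segment by itself. Every other segment is a path $K_1,\dots,K_m$ of cliques with a
common label. It is left by two loose edges, with separators $S\subseteq K_1$ and $S'\subseteq K_m$.
Since $\Gamma_0$ is a clique tree,
\begin{equation}\label{eq:sep}
\text{for $K$ in the segment and $K'$ outside it, $K\cap K'\subseteq S$ or $K\cap K'\subseteq S'$.}
\end{equation}
If $S$ and $S'$ are comparable by inclusion, the segment is a \emph{block}. All other segments,
including the anchors, are \emph{hubs}.

\begin{lemma}\label{lem:hubs}
There are $2^{\OO(t)}$ hubs.
\end{lemma}

\begin{proof}
Consider a path of $\Gamma_0$ from an anchor $A$ to an anchor $A'$ with no anchor inside. The
separator of each loose edge on it is contained in $A$ or in $A'$. In the first case it is contained
in all earlier separators on the path, and in the second case in all later ones. So a hub inside the
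path, with $S$ before $S'$, has $S\subseteq A$, $S'\subseteq A'$ and $S'\not\subseteq A$. If another
hub followed it, then $S'$ would be contained in the first separator of that hub, and hence in $A$.
So there is at most one hub inside the path.
\end{proof}

\heading{The Order $\wlt$.}
We orient each block $X$ so that $S'\subseteq S$. We call $K_1$ its \emph{top} and $K_m$ its
\emph{bottom}, and put
\[
S^+(X)=S,\qquad S^-(X)=S\cap K_m.
\]
By~\eqref{eq:sep}, a vertex occurring both in $X$ and outside $X$ belongs to $S^+(X)$.

Number the blocks so that $|S^+(X)|+|S^-(X)|$ does not increase. Put $X\wlt Y$ if $X$ has a smaller
number than $Y$, they have the same label, and $S^-(X)\supseteq S^+(Y)$. This is a partial order.
Along each of its chains, both $S^+$ and $S^-$ decrease by inclusion.

\heading{Normal Clique Trees.}
A clique tree is \emph{normal} if it contains every segment as the same path as in $\Gamma_0$, and all
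edges leaving a block start at its top or at its bottom.

\begin{lemma}\label{lem:normal}
If some clique tree has a model, then some normal clique tree has a model.
\end{lemma}

\begin{proof}
Let $\Gamma$ have a model. We repair one segment $K_1,\dots,K_m$ with $m\ge2$ at a time, without
affecting the others.

Every clique on the path of $\Gamma$ from $K_i$ to $K_{i+1}$ contains $K_i\cap K_{i+1}$. If one of
them were outside the segment, the edge $K_iK_{i+1}$ of $\Gamma_0$ would be loose by~\eqref{eq:sep}.
So the segment induces a subtree of $\Gamma$. Let $\Pi$ be its path from $K_1$ to $K_m$. Put
$\iota(K_m)=m$, and for the other cliques $Q$ of $\Pi$ put
\[
\iota(Q)=\min\{\,i : Q\cap S'\subseteq K_i\,\}.
\]
Since $S'\subseteq K_m$, the sets $Q\cap S'$ grow along $\Pi$. Hence $\iota$ is non-decreasing, and
$\iota(K_1)=1$. If $Q=K_j$, then $\iota(Q)\le j$, and so
$Q\cap S\subseteq K_1\cap K_j\subseteq K_{\iota(Q)}$. Thus $K_{\iota(Q)}$ contains both $Q\cap S$ and
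$Q\cap S'$.

Contract all edges of the subtree which are not on $\Pi$. Then replace each edge $QQ'$ of $\Pi$ by a
path of length $\iota(Q')-\iota(Q)$, where length zero means a contraction. Name the nodes of the
resulting path $K_1,\dots,K_m$. The new tree is derived from $\Gamma$, so it has a model.

Consider an edge $KK'$ of $\Gamma$ leaving the segment at $K$, and let $Q$ be the node of $\Pi$
closest to $K$. This edge now starts at $K_{\iota(Q)}$. By~\eqref{eq:sep}, its separator lies in
$S\subseteq K_1$ or in $S'\subseteq K_m$. So it lies in $Q\cap S$ or in $Q\cap S'$, and hence in
$K_{\iota(Q)}$. No separator of a leaving edge has lost a vertex, and inside the segment every vertex
occurs consecutively. Therefore the new tree is a clique tree. For a block we have $S'\subseteq K_1$,
so $\iota$ takes only the values $1$ and $m$.
\end{proof}

\subsection{Schemes}

We now record the shape of a normal clique tree by an object of bounded size. A \emph{scheme} is a
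labeled tree $\Theta$, whose nodes are called \emph{ports}, with the following data.
\begin{itemize}
\item The ports are partitioned into oriented paths of neutral edges. There is one path for each hub,
with the label of that hub. The other paths are called \emph{strands}.
\item Each strand has a \emph{top port} and a \emph{bottom port}, which may coincide, and no other
ports.
\item Each strand has an \emph{up-edge}, which leaves it at its top port. Following up-edges from any
strand leads to the path of a hub.
\end{itemize}
The edges between different paths which are not up-edges are \emph{links}. For a link $e$, let $L_e$
be the set of vertices of $G$ which occur in hubs on both sides of $e$.

A \emph{filling} of the scheme consists of two choices. First, the ports of each hub $K_1,\dots,K_m$
are assigned cliques of this hub in non-decreasing order, with $K_1$ at the first port and $K_m$ at
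the last. For such a port $a$, let $B(a)$ be its clique. Second, the blocks are partitioned into
non-empty chains of $\wlt$, one for each strand and with the label of that strand. A strand with one
port must receive a single block consisting of a single clique. If a strand with top port $a$ and
bottom port $b$ receives $X_1\wlt\dots\wlt X_r$, we put $B(a)=S^+(X_1)$ and $B(b)=S^-(X_r)$. We
require:
\begin{enumerate}
\item[(U)] $B(a)\subseteq B(b)$ for every up-edge from a top port $a$ to a port $b$.
\item[(L)] $L_e\subseteq B(a)$ for every link $e$ and each of its ends $a$.
\end{enumerate}

The next proposition is the structural core of the algorithm.

\begin{proposition}\label{prop:scheme}
There is a computable bound $h(t)=2^{\OO(t)}$ such that $\calR'$ is extendible if and only if some
scheme with at most $h(t)$ ports has both a model and a filling.
\end{proposition}

\begin{proof}
Let $\Theta$ have a model and a filling. Replace the path of each hub by the hub itself, with the
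ports at their assigned cliques. Replace each strand by its blocks $X_1,\dots,X_r$, joining the bottom
of $X_i$ to the top of $X_{i+1}$. Its ports become the top of $X_1$ and the bottom of $X_r$. The
resulting tree $\Gamma$ contains every maximal clique once, and the clique at each port $a$ contains
$B(a)$. It is derived from $\Theta$, so it has a model. By Lemma~\ref{lem:model}, it remains to show
that the cliques containing a vertex $v$ are connected in $\Gamma$.

This is clear if $v$ occurs in one segment only. Otherwise $v\in S^+(X)$ for every block $X$ in which
$v$ occurs. From any clique of such a block which contains $v$, we can walk to its top through cliques
containing $v$. We can then take one more step up, by the definition of $\wlt$ or by (U). Repeating
this, we reach a hub. Call a hub together with the strands leading to it a \emph{district}. We have
shown that the cliques containing $v$ are connected within each district, and that $v$ occurs in the
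hub of every district in which it occurs. The links join the districts into a tree. Every link $e$
between two districts containing $v$ has $v\in L_e$, so both its ends contain $v$ by (L). Hence
$\Gamma$ is a clique tree.

Conversely, let $\calR'$ be extendible, and let $\Gamma$ be a normal clique tree with a model. Fix an
ordering of the anchors. For a block $X$, let $A(X)$ be the first anchor containing $S^+(X)$. The
\emph{up-edge} of $X$ is the edge by which the path of $\Gamma$ from the top of $X$ to $A(X)$ leaves
$X$. Both its ends contain $S^+(X)$. If it starts at the bottom of $X$, then both the top and the
bottom contain $S^+(X)$, and hence all separators of edges leaving $X$. We can then reverse $X$ in
place. So we may assume that every up-edge starts at the top of its block.

If the up-edge of $Y$ ends in a block $X$, then $S^+(Y)\subseteq S^+(X)$. If it were also the up-edge
of $X$, the two sets would be equal, and $A(X)=A(Y)$ would lie on both sides of this edge. Therefore
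following up-edges never turns back, and it leads to a hub.

Call an up-edge \emph{plain} if it is neutral, it ends at the bottom of a block, and both its ends have
degree at most two. The plain edges join the blocks into paths, which will be the strands. Their inner
nodes have degree two. If a strand consists of $X_1,\dots,X_r$ from the top down, then
\[
S^+(X_1)\supseteq S^-(X_1)\supseteq S^+(X_2)\supseteq\dots\supseteq S^-(X_r).
\]
Two of these blocks can be numbered in the opposite order only if all four of their sets are equal.
So the blocks of the strand form a chain of $\wlt$, whose first block has the set $S^+(X_1)$ and whose
last block has the set $S^-(X_r)$.

An up-edge which is not plain is non-neutral, or it is incident with a node of degree at least three
or with an end of a hub. As $\Gamma$ has at most $t$ leaves, there are $2^{\OO(t)}$ strands
by~\eqref{eq:neutral} and Lemma~\ref{lem:hubs}. Let the ports be the ends of the hubs and strands,
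together with the nodes of degree at least three. Suppressing all other nodes gives a scheme with
$2^{\OO(t)}$ ports. It is derived from $\Gamma$, so it has a model.

The cliques at the ports and the chains above form a filling. Indeed, $B(a)$ contains every vertex of
the clique at $a$ which occurs in some hub. The sets $S^+(X)$ and $L_e$ consist of such vertices, and
they are contained in both ends of the corresponding edge of $\Gamma$. This gives (U) and (L).
\end{proof}

\heading{The Algorithm.}
We proceed in four steps.
\begin{enumerate}
\item Compute $\Gamma_0$, the hubs, the blocks and the order $\wlt$.
\item List all schemes with at most $h(t)$ ports, and keep those which have a model.
\item For each of them, search for a filling using Proposition~\ref{prop:chains}.
\item If a filling is found, build the clique tree and the representation. Otherwise answer ``no''.
\end{enumerate}

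\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness follows from Proposition~\ref{prop:scheme}. Step~1 takes polynomial time, and Step~4
follows the constructions in the proofs above. The number of schemes is bounded in terms of $t$. In a
model of $\Theta$, two adjacent subdividing nodes in the same set $Z_x$ can be merged. So it suffices
to subdivide each edge of $T$ at most $|V(\Theta)|$ times, and Step~2 can be done by exhaustive
search.

For Step~3, let the scheme have $q$ strands. If $q=0$, we require that there are no blocks and start
with the empty system. Otherwise we try each system of Proposition~\ref{prop:chains} for the order
$\wlt$. Its variables $x_i$ and $y_i$ stand for the first and the last block of the $i$-th strand. For
every port of a hub $K_1,\dots,K_m$, we add a variable with the ordered domain $K_1,\dots,K_m$. We
check that all conditions on a filling keep the system monotone.

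The labels of the strands, the cliques at the ends of the hubs, and the conditions (L) restrict single
variables. The order of the ports along a hub is given by monotone constraints. For a strand with one
port, we restrict $x_i$ to blocks with one clique, and add the monotone constraint that the number of
$y_i$ is at most that of $x_i$.

A condition (U) has the form $S^+(x_i)\subseteq B(b)$. Its left-hand side decreases along the domain of
$x_i$, which is a chain. If $b$ belongs to a strand, the right-hand side likewise decreases along the
domain of its variable. If $b$ belongs to an anchor, the right-hand side is constant. Finally, let $b$
belong to another hub $K_1,\dots,K_m$. The largest of the sets $S^+(x_i)$ lies in some anchor $A$, so
all of them do, and we may replace $B(b)$ by $B(b)\cap A$. In $\Gamma_0$, the anchor $A$ lies beyond
one end of the hub. Hence the sets $K_j\cap A$ increase or decrease with $j$. In all cases (U) is
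monotone.

Thus we solve boundedly many monotone systems, each with boundedly many variables and with domains of
size at most $n$. By Lemma~\ref{lem:2sat}, the total time is $f(t)\cdot n^{\OO(1)}$.
\end{proof}

\section{Trees with Few Leaves}\label{sec:leaves}

A node of degree two which is not a leaf of any pre-drawn subtree can be suppressed without changing
the answer; here the node of a one-node subtree counts as a leaf. So by Theorem~\ref{thm:main}, \ext\
is fixed-parameter tractable in the number of leaves plus the number of pre-drawn subtrees. We now
show that the second summand is needed, because many pre-drawn subtrees can encode lists.

\computationproblem
{List chain partition}
{A partial order $\wlt$ on $P$, an integer $q$, and a list $L(x)\subseteq[q]$ for each $x\in P$.}
{Is there a $q$-partition $c$ of $P$ with $c(x)\in L(x)$ for all $x$?}

The next proof borrows the idea of non-decreasing counters from Bodlaender et al.~\cite{bgns}.

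\begin{lemma}\label{lem:lists}
List chain partition is \cW-hard when parameterized by $q$.
\end{lemma}

\begin{proof}
We reduce from the problem of finding an independent set of size $k$ in a graph on
$\{0,\dots,N-1\}$. Take $2k$ \emph{counters} $v_i,v_i'$ with values in this set. The clauses
$(v_i\le a\vee v_i'\ge a+1)$ and $(v_i'\le a\vee v_i\ge a+1)$, over all $a$, force $v_i=v_i'$. For
$i\ne j$ and for $a,b$ equal or adjacent, add the clause
\[
v_i\le a-1\ \vee\ v_i'\ge a+1\ \vee\ v_j\le b-1\ \vee\ v_j'\ge b+1.
\]
These clauses, $M$ in total, are satisfiable if and only if the independent set exists. No clause uses
a counter twice.

The elements of $P$ lie in numbered \emph{layers}, grouped into $2kN$ \emph{passes} of $2M+1$
consecutive layers. For each counter $v$, layer $r$ and $a\in\{0,\dots,N\}$, there is an element
$(v,r,a)$ with \emph{$v$-position} $a$. In each pass, the $2j$-th layer has one more element, for the
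$j$-th clause. For each literal $v\le a$ or $v\ge a$ of the clause, this element has $v$-position
$a+\frac12$.

Let $\wlt$ be the transitive closure of the following relation. An element $x$ precedes $y$ if $y$ is
at least two layers later. It also precedes $y$ if $y$ is in the same or the next layer and has a
larger $v$-position for some $v$. Two consecutive layers contain at most one clause element, and a
sequence of steps within them can change its counter only at this element. So $\wlt$ is acyclic, and
the closure adds no relation between two elements which both have a $v$-position.

There are three chains for each counter $v$, so $q=6k$. We denote them by $[v,r]$, with $r$ taken
modulo~$3$. The list of $(v,r,a)$ contains $[v,r]$ if $a<N$, and $[v,r-1]$ if $a>0$. The list of a
clause element in layer $r$ contains $[v,r]$ for each literal $v\ge a$, and $[v,r-1]$ for each literal
$v\le a$.

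Given satisfying values, put $(v,r,a)$ into $[v,r]$ if $a\le v$, and into $[v,r-1]$ otherwise. Put each
clause element into the chain of a true literal. Then $[v,r]$ receives positions at most $v+\frac12$
in layer $r$ and at least $v+\frac12$ in layer $r+1$, with equality in at most one of these layers. It
receives nothing in layer $r+2$. So it is a chain.

Conversely, given a partition, let $v(r)$ be the largest $a$ such that $(v,r,a)$ is in $[v,r]$. The
element $(v,r+1,v(r))$ is incomparable to $(v,r,v(r))$, so it is in $[v,r+1]$. Hence
$0\le v(r)\le v(r+1)\le N-1$, and in some pass every counter has a constant value. Consider a clause
element in a layer $r$ of this pass. The chain $[v,r]$ contains $(v,r+1,v(r)+1)$, so it can take the
position $a+\frac12$ in layer $r$ only if $v(r)\ge a$. The chain $[v,r-1]$ contains $(v,r-1,v(r))$, so
it can take this position only if $v(r)\le a$. Thus every clause is satisfied.
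\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leaves}]
Take an instance of list chain partition, with $P=\{1,\dots,p\}$ numbered along a linear extension.
Let $T$ be a subdivided star with $q$ legs of length $2p$. The graph $G$ has a clique consisting of a
vertex $o$ and of vertices $s_x,u_x,u_x'$ for $x\in P$. It also has independent vertices $z_x$ for
$x\in P$, where $z_x$ is adjacent to $s_y$ for $x\wle y$, to $u_y$ for $x\le y$, and to $u_y'$ for
$x<y$.

We pre-draw $o$ as the center. The subtree of $u_x$ reaches from the center to distance $2x$ on all
legs. That of $u_x'$ reaches to distance $2x-1$ on the legs in $L(x)$, and to $2x$ on the others.

Given a partition $c$, represent $z_x$ by the node at distance $2x$ on the leg $c(x)$. Represent $s_y$
by the union of the paths from the center to all $z_x$ with $x\wle y$. Each leg holds a chain, so this
subtree meets no other $z_x$, and we have an extension.

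Conversely, in any extension the subtree of $z_x$ meets that of $u_x$ and avoids that of $u_x'$. So it
lies in one leg $c(x)\in L(x)$, and it has a node at an original distance in $(2x-1,2x]$. If $x<y$ and
$c(x)=c(y)$, this node separates the subtree of $z_y$ from the center. The subtree of $s_y$ meets
both, so it meets that of $z_x$. Hence $x\wlt y$, and $c$ is a $q$-partition.
\end{proof}

\section{Simultaneous Representations}\label{sec:sim}

Let $G_1,\dots,G_k$ be graphs any two of which share the same induced subgraph $I$. Their
representations are \emph{simultaneous} if they assign the same sets to the vertices of $I$. The
argument used for interval graphs in~\cite{kkosv} now applies to every tree.

\begin{corollary}
Deciding whether $G_1,\dots,G_k$ have simultaneous representations in a subdivision of $T$ is
fixed-parameter tractable in $t+|V(I)|$, even when $k$ is a part of the input.
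\end{corollary}

\begin{proof}
After suppressing nodes as in \S\ref{sec:leaves}, the common representation of $I$ lies in a
subdivision of $T$ with at most $t+t|V(I)|$ nodes. Try all such representations, and extend each to
every $G_i$ by Theorem~\ref{thm:main}. Further subdivision preserves a representation, so the $k$ host
trees can be made equal.
\end{proof}

\heading{Two Circle Graphs.}
For circle graphs, extension is polynomial~\cite{cfk}. We show that this does not help with
simultaneous representations when $I$ is large.

\computationproblem
{Simultaneous representations of two circle graphs -- \simrep}
{Circle graphs $G_1$ and $G_2$ sharing an induced subgraph $I$.}
{Do they have representations by chords which agree on $I$?}

We use an intermediate problem. Some points of a circle are partitioned into pairs called
\emph{sites}, and the sites are partitioned into pairs called \emph{wires}. A \emph{selection} chooses
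one point of each site, and draws each wire as the chord between its two chosen points. It is
\emph{plane} if no two of these chords cross.

\begin{lemma}\label{lem:wires}
It is \cNP-hard to decide whether a plane selection exists.
\end{lemma}

\begin{proof}
We reduce from 3-SAT. Take disjoint arcs of the circle, called \emph{zones}, one for each variable and
one for each clause. Each zone has a \emph{fence}, which is a wire whose sites are the first two and
the last two points of the zone. In every selection, the fence separates the other points of the zone
from all other zones.

Each occurrence of a literal is a wire with two points in the zone of its variable and two points in
the zone of its clause. Each of its sites has one point in either zone. Because of the fences, a plane
selection draws this wire within one of the two zones.

In the zone of a variable with positive occurrences $p_1,\dots,p_a$ and negative occurrences
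$n_1,\dots,n_b$, the order of the points is
\[
p_1\cdots p_a\ \ n_1\cdots n_b\ \ p_a\cdots p_1\ \ n_b\cdots n_1.
\]
Two occurrences drawn here cross if and only if their signs differ.

A clause with occurrences $o_1,o_2,o_3$ has one more wire, with sites $\{y^+,y^-\}$ and
$\{z^+,z^-\}$. The order in its zone is
\[
o_3\ \ o_1\ \ y^+\ \ o_1\ \ z^+\ \ o_3\ \ o_2\ \ z^-\ \ o_2\ \ y^-.
\]
If all three occurrences are drawn here, then $o_1$ excludes $y^+$, $o_2$ excludes $z^-$, and the
remaining chord $y^-z^+$ crosses $o_3$. If $o_1$, $o_2$ or $o_3$ is absent, we can use $y^+z^+$,
$y^-z^-$ or $y^-z^+$, respectively.

So a plane selection exists if and only if we can move at least one occurrence of each clause to the
zone of its variable, never moving two opposite occurrences of one variable. This is equivalent to
satisfiability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
The cyclic orders of the endpoints are a certificate, so the problem is in \cNP. For hardness, take an
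instance from Lemma~\ref{lem:wires} with points $1,\dots,N$ in cyclic order.

We define $G_1$ by a drawing. For each site $s$, draw the chord $d_s$ between its two points. Add short
chords $c_1,\dots,c_{2N}$ forming an induced cycle around the circle, so that the point $i$ is cut off
by $c_{2i}$ and by no other of them. Finally, for each site $s$, add a tiny chord $u_s$ around one
endpoint of $d_s$, crossing only $d_s$. The graph does not depend on which endpoint is used.

Let $I$ consist of the vertices $u_s$. The graph $G_2$ has, for each wire $\{s,s'\}$, a new vertex
adjacent to $u_s$ and $u_{s'}$, and it has no other edges.

Given a plane selection, draw each $u_s$ around the chosen point of $s$, and represent the new vertices
of $G_2$ by the chords of the wires. These representations are simultaneous.

Conversely, take simultaneous representations. The chords of the cycle which do not meet $c_j$ form a
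path, so they lie on one side of $c_j$. Call the arc on the other side the \emph{cap} of $c_j$. Two
caps meet exactly when their chords cross. Thus the caps of $c_2,c_4,\dots,c_{2N}$ are pairwise
disjoint. The cap of $c_{2i+1}$ meets only those of $c_{2i}$ and $c_{2i+2}$ among them, with indices
taken cyclically. So the even caps appear in this cyclic order, up to reflection. For $s=\{i,j\}$, the
chord $d_s$ has one endpoint in the cap of $c_{2i}$ and the other in the cap of $c_{2j}$. We can
therefore identify the endpoints of the chords $d_s$ with the points $1,\dots,N$.

The graph $G_1-\{d_s,u_s\}$ is connected and contains no neighbor of $u_s$, so it is drawn on one side
of $u_s$. The arc on the other side contains one endpoint of $d_s$ and no other endpoint from $G_1$.
Choose this point for the site $s$. The arcs obtained for different sites are pairwise disjoint. In the
representation of $G_2$, the chord of a wire $\{s,s'\}$ crosses $u_s$ and $u_{s'}$, so it joins their
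two arcs. These chords do not cross each other, and hence the selection is plane.
\end{proof}

\section{An Open Problem}\label{sec:open}

The function $f$ given by our proof is a tower of exponentials of constant height, and we have not
tried to optimize it. Proper $T$-graphs can be recognized in time
$2^{\OO(t^2\log t)}\cdot n^3$~\cite{cghk}.

\begin{problem}
Can $T$-graphs be recognized in time $2^{t^{\OO(1)}}\cdot n^{\OO(1)}$?
\end{problem}

Without pre-drawn subtrees, all edges are neutral and the schemes have only $\OO(t)$ ports. So it would
be enough to prove Proposition~\ref{prop:chains} with $f_0(q)=2^{q^{\OO(1)}}$.

\end{document}
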